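# The dimension of the set of badly approximable shifts of a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $m\times n$ matrix $A$ we find, to first order in $\varepsilon$, the Hausdorff and packing dimensions of the set of shifts $\mathbf b$ for which the affine forms $A\mathbf q+\mathbf b$ are badly approximable with constant $\varepsilon$. The coefficient of $\varepsilon$ is an explicit multiple of the proportion of time for which the trajectory of the associated lattice stays out of the cusp. No assumption on $A$ is made, and weights are allowed.

## §1. Introduction

**1.1.** Fix $m,n\in\mathbb N$ and put $d=m+n$. We write $\|\cdot\|$ for the supremum norm, $\langle t\rangle$ for the distance from $t\in\mathbb R$ to $\mathbb Z$, and $\operatorname{vol}$ for Lebesgue measure. Hausdorff and packing dimensions are denoted by $\dim_H$ and $\dim_P$. For $A\in M_{m,n}(\mathbb R)$ and $\varepsilon>0$ let
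$$
\mathrm{Bad}_A(\varepsilon)=\Big\{\mathbf b\in\mathbb R^m \Bigm| \liminf_{\mathbf p\in\mathbb Z^m,\ \mathbf q\in\mathbb Z^n,\ \mathbf q\to\infty}\|A\mathbf q+\mathbf b+\mathbf p\|^m\|\mathbf q\|^n\ge\varepsilon\Big\}.\tag{1.1}
$$
The system $\langle A,\mathbf b\rangle$ is *badly approximable* if $\mathbf b\in\mathrm{Bad}_A(\varepsilon)$ for some $\varepsilon>0$.

Kleinbock [K] proved that badly approximable systems have full Hausdorff dimension. His conjecture that they form a winning set was confirmed in [ET]. Full dimension also holds with $A$ fixed arbitrarily [BHKV, ET, M]. These theorems concern the union of the sets (1.1) over all $\varepsilon$.

**1.2.** Our subject is the size of a single set $\mathrm{Bad}_A(\varepsilon)$. In the homogeneous problem, where $\mathbf b=0$ and $A$ varies, the codimension is asymptotic to an explicit multiple of $\varepsilon$. This is due to Hensley [H] for $m=n=1$ and to Simmons [S] in general.

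When $A$ is fixed, the answer must depend on $A$. Lim, de Saxcé and Shapira [LSS] showed that $\dim_H\mathrm{Bad}_A(\varepsilon)<m$ for almost every $A$. The dimension equals $m$ for some $\varepsilon$ exactly when $A$ is singular on average; see [BKLR] for $m=n=1$ and [KKL] in general. For all other matrices Kim, Kim and Lim [KKL] obtained, by effective entropy rigidity, the estimate
$$
\dim_H\mathrm{Bad}_A(\varepsilon)\le m-c(A)\frac{\varepsilon}{\log(1/\varepsilon)},\qquad c(A)>0.\tag{1.2}
$$
The Lebesgue measure of these sets was recently determined for all $A$ in [KN]. We are not aware of an earlier sharp estimate for their dimension.

**1.3. Example.** Suppose that $A^T\mathbf u\in\mathbb Z^n$ for some nonzero $\mathbf u\in\mathbb Z^m$. Then every $\mathbf b$ with $\mathbf u\cdot\mathbf b\notin\mathbb Z$ lies in all the sets (1.1). If the relation holds only approximately, it protects such $\mathbf b$ over a long but finite range of $\mathbf q$. This is how the cusp enters the problem.

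**1.4.** Let $\Omega$ be the space of unimodular lattices in $\mathbb R^d$, and put
$$
\Lambda=\Lambda_A=\{(A\mathbf q+\mathbf p,\mathbf q)\mid \mathbf p\in\mathbb Z^m,\ \mathbf q\in\mathbb Z^n\},\qquad g_t=\operatorname{diag}(e^{t/m}I_m,e^{-t/n}I_n).
$$
For compact $K\subset\Omega$ let $n_K(k)=\#\{1\le j\le k\mid g_j\Lambda\in K\}$, and define
$$
\overline\eta(A)=\sup_K\limsup_{k\to\infty}\frac{n_K(k)}k,\qquad \underline\eta(A)=\sup_K\liminf_{k\to\infty}\frac{n_K(k)}k.\tag{1.3}
$$
Singularity on average means that $\overline\eta(A)=0$. Both numbers equal $1$ for badly approximable $A$, and for almost every $A$ [KSW].

**1.5.** The main result is the following.

**Theorem.** *For every $A\in M_{m,n}(\mathbb R)$, as $\varepsilon\to0$,*
$$
\dim_H\mathrm{Bad}_A(\varepsilon)=m-2^{m+n}m\,\overline\eta(A)\,\varepsilon+o(\varepsilon),
$$
$$
\dim_P\mathrm{Bad}_A(\varepsilon)=m-2^{m+n}m\,\underline\eta(A)\,\varepsilon+o(\varepsilon).
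$$

Thus the logarithm in (1.2) is unnecessary. Moreover the proportion of escaping mass, and not only whether it is total, can be read off from the dimension. For $m=n=1$ and almost every $A$, both dimensions are $1-4\varepsilon+o(\varepsilon)$.

**1.6.** We deduce Theorem 1.5 from a weighted statement. Fix positive numbers $r_1\ge\dots\ge r_m$ and $s_1,\dots,s_n$ with $\sum r_i=\sum s_j=1$, and put
$$
|\mathbf x|_r=\max_i|x_i|^{1/r_i},\qquad |\mathbf y|_s=\max_j|y_j|^{1/s_j},\qquad g_t=\operatorname{diag}(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}).
$$
From now on the product in (1.1) is replaced by $|A\mathbf q+\mathbf b+\mathbf p|_r|\mathbf q|_s$, and (1.3) refers to this flow. We abbreviate
$$V=2^d\varepsilon.$$

Let $\dim^r_H$ and $\dim^r_P$ be the dimensions obtained by measuring diameters with $|\cdot|_r$. Since $|\cdot|_r^{r_m}$ defines a metric, they have the usual properties. The space $\mathbb R^m$ has dimension $1$ in this sense, and for equal weights $\dim=m\dim^r$.

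**Theorem.** *There are $C,\varepsilon_0>0$, depending only on the weights, such that for every $A$ and every $\varepsilon<\varepsilon_0$*
$$
1-\overline\eta(A)V-C\varepsilon^2\log\tfrac1\varepsilon\ \le\ \dim^r_H\mathrm{Bad}_A(\varepsilon)\ \le\ 1-\overline\eta(A)V+o(\varepsilon).
$$
*The same holds with $\dim_P^r$ and $\underline\eta$ in place of $\dim_H^r$ and $\overline\eta$. The term $o(\varepsilon)$ may depend on $A$.*

**1.7.** With unequal weights the problem is not conformal for the Euclidean metric, which is the one used in [KKL]. We still obtain the exact order for every $A$ that is not singular on average, and the exact coefficient when no mass escapes.

**Theorem.** *For every $A$,*
$$
m-\frac{\overline\eta(A)}{r_m}V-o(\varepsilon)\le\dim_H\mathrm{Bad}_A(\varepsilon)\le m-\frac{\overline\eta(A)}{r_1}V+o(\varepsilon).
$$
*If $\underline\eta(A)=1$, in particular for almost every $A$, then both $\dim_H\mathrm{Bad}_A(\varepsilon)$ and $\dim_P\mathrm{Bad}_A(\varepsilon)$ equal $m-V/r_1+o(\varepsilon)$.*

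**1.8.** The proofs use neither mixing nor entropy. In each unit of time one must remove a set of shifts of measure about $V$. While $g_t\Lambda$ is high in the cusp, these sets can be replaced by much thinner slabs, as in Example 1.3.

The difficulty is that a set removed just after a cusp excursion depends on choices made before the excursion began, arbitrarily long ago. In §3 we choose the slabs so that at most two of them fall within any one excursion of a dual vector. The dependence then has bounded degree, although its range is unbounded.

Protecting a shift by dual vectors goes back to Khintchine and Cassels [C, Ch. V]; see also [BL]. The induction in §3.3 is the one-sided local lemma used by Peres and Schlag [PS]. The upper estimates are proved in §4, the theorems are deduced in §5, and §6 lists what remains open.

## §2. Holes and the dual lattice

**2.1.** Let $\rho$ be the smallest of all the weights $r_i,s_j$. Constants in $O(\cdot)$ depend only on the weights.

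We say that $\lambda=(\mathbf x,\mathbf y)\in\Lambda$ has *generation* $k$ if $e^k\le|\mathbf y|_s<e^{k+1}$. Its *hole* is the open box
$$\{\mathbf b\in\mathbb R^m\mid |\mathbf x+\mathbf b|_r|\mathbf y|_s<\varepsilon\}.$$
Let $N_k^\varepsilon(\mathbf b)$ be the number of holes of generation $k$ that contain $\mathbf b$. This function is $\mathbb Z^m$-periodic. We identify periodic sets with subsets of $\mathbb T^m$. Given $k_0\in\mathbb N$, put
$$
Z_k=\{\mathbf b\in\mathbb T^m\mid N_j^\varepsilon(\mathbf b)=0\text{ for }k_0\le j\le k\},\qquad Z=Z(\varepsilon,k_0)=\bigcap_kZ_k.
$$
These sets are compact, and for every $\varepsilon'<\varepsilon$
$$
Z(\varepsilon,k_0)\subset\mathrm{Bad}_A(\varepsilon)\subset\bigcup_{k'\in\mathbb N}Z(\varepsilon',k').\tag{2.1}
$$

For $k\in\mathbb Z$, a *cell of level $k$* is a product of half-open dyadic intervals, the $i$th of which has length in $(e^{-r_ik}/2,\,e^{-r_ik}]$. The cells of successive levels form nested partitions of $\mathbb R^m$, and a cell of level $k$ has volume comparable to $e^{-k}$. Cells of level $k\le0$ are unions of unit cubes.

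Put $\ell=\lceil 3\rho^{-1}\log(1/\varepsilon)\rceil$, so that $e^{-\rho\ell}\le\varepsilon^3$. The $i$th half-side of a hole of generation $k$ is at least $\varepsilon e^{-1}e^{-r_ik}$. The $i$th side of a cell of level $k+\ell$ is at most $\varepsilon^3e^{-r_ik}$. Hence, for small $\varepsilon$, any two points $\mathbf b,\mathbf b'$ of such a cell satisfy
$$
N_k^{(1-\varepsilon)\varepsilon}(\mathbf b)\le N_k^\varepsilon(\mathbf b')\le N_k^{(1+\varepsilon)\varepsilon}(\mathbf b).\tag{2.2}
$$

**2.2.** The dual lattice $\Lambda^*$ consists of the vectors $w=(\mathbf u,\mathbf z)$ with $\mathbf u\in\mathbb Z^m$ and $\mathbf z\in\mathbb Z^n-A^T\mathbf u$. Define
$$
X_k(w)=\max_i|u_i|e^{-r_ik},\qquad Y_k(w)=\max_j|z_j|e^{s_jk}.
$$
Then $\max\big(X_k(w),Y_k(w)\big)$ is the norm of the corresponding vector of $(g_k\Lambda)^*$, and
$$
X_{k+1}\le e^{-\rho}X_k,\qquad Y_k\le e^{-\rho}Y_{k+1}.\tag{2.3}
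$$

**Lemma.** *Let $\sigma\le k$, $P\ge1$ and $\varepsilon\le1$. Suppose that no nonzero $w\in\Lambda^*$ has both $X_\sigma(w)\le P$ and $Y_k(w)\le P$. Then for every cell $D$ of level $\sigma$,*
$$
\frac1{\operatorname{vol}D}\int_DN_k^\varepsilon=V\Big(1+O\big(P^{-1}+e^{-\rho(k-\sigma)}\big)\Big).
$$

*Proof.* Let $R=\{|\mathbf x|_r\le e^{-\sigma},\ |\mathbf y|_s\le e^k\}$. By the transference theorem [B], the Euclidean covering radius of a lattice in $\mathbb R^d$, multiplied by the length of a shortest nonzero dual vector, is at most $d/2$. Apply this after rescaling $R$ to $[-1,1]^d$. It follows that $\Lambda$ has a measurable fundamental domain, of volume $1$, inside $\theta R$, where $\theta=d/(2P)$. So for $\varphi\ge0$
$$
\int\inf_{v+\theta R}\varphi\,dv\le\sum_{\lambda\in\Lambda}\varphi(\lambda)\le\int\sup_{v+\theta R}\varphi\,dv.\tag{2.4}
$$

Let $f(\mathbf y)=1/|\mathbf y|_s$ if $e^k\le|\mathbf y|_s<e^{k+1}$, and $f(\mathbf y)=0$ otherwise. Then $\int f=2^n$. A hole of generation $k$ has centre $-\mathbf x$, volume $2^m\varepsilon f(\mathbf y)$, and half-sides at most $e^{-r_ik}$. Let $D^+$ and $D^-$ be obtained by moving the faces of $D$ orthogonal to the $i$th axis outwards and inwards by $e^{-r_ik}$. Then $\int_DN^\varepsilon_k$ lies between the two sums
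$$2^m\varepsilon\sum_{(\mathbf x,\mathbf y)\in\Lambda}1_{D^\pm}(-\mathbf x)f(\mathbf y).$$

Apply (2.4) to these sums. The integrals in $\mathbf x$ equal $\operatorname{vol}D\cdot\big(1+O(\theta+e^{-\rho(k-\sigma)})\big)$. The integrals in $\mathbf y$ equal $2^n(1+O(\theta))$. Indeed, by scaling we may take $k=0$, and then $f$ is Lipschitz on the region between two fixed boxes and vanishes elsewhere. ∎

## §3. Constructing shifts

**3.1.** In this section $\varepsilon$ is small in terms of the weights only. Put $P=1/\varepsilon$ and $\delta=\varepsilon^2$, and fix $k_0$ with $e^{\rho k_0}>P$. For nonzero $w\in\Lambda^*$ let
$$
I_w=\{k\in\mathbb N\mid X_k(w)\le\delta,\ Y_k(w)\le\delta\}.
$$
By (2.3) this is an interval of integers, possibly empty or unbounded. If it is nonempty then $\mathbf u\ne0$, and therefore $X_0(w)\ge1$.

Call $k$ a *cusp time* if it lies in some $I_w$. By Mahler's criterion there is a compact set $K_\varepsilon\subset\Omega$ containing $g_k\Lambda$ for every other $k\in\mathbb N$.

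Suppose that $k\in I_w$ and that $\mathbf b$ lies in the hole of a point $(\mathbf x,\mathbf y)$ of generation $k$. Modulo $1$, the number $\mathbf u\cdot\mathbf b$ equals $\mathbf u\cdot(\mathbf x+\mathbf b)+\mathbf z\cdot\mathbf y$, whose absolute value is at most $m\delta+en\delta$. Hence
$$
k\in I_w\ \text{ and }\ \langle\mathbf u\cdot\mathbf b\rangle>3d\delta\quad\Longrightarrow\quad N_k^\varepsilon(\mathbf b)=0.\tag{3.1}
$$

We select vectors $w_i=(\mathbf u_i,\mathbf z_i)$ greedily. Let $k(i)$ be the first cusp time outside $I_{w_1}\cup\dots\cup I_{w_{i-1}}$, if there is one. Among the finitely many $w$ with $k(i)\in I_w$, let $w_i$ maximize $\sup I_w$. Put $\alpha_i=\min I_{w_i}$.

**Lemma.** *The intervals $I_{w_i}$ cover all cusp times, and the numbers $\alpha_i$ increase strictly. Each interval $I_w$ contains at most two of the $\alpha_i$.*

*Proof.* The covering property is clear. No $I_w$ contains both $k(i)$ and $k(i+1)$, since it would then reach further than $I_{w_i}$. In particular $k(i-1)<\alpha_i\le k(i)$. An interval containing $\alpha_i$ and $\alpha_{i+2}$ would therefore contain both $k(i)$ and $k(i+1)$. ∎

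**3.2.** To each $k\in\mathbb N$ we attach a set $E_k\subset\mathbb T^m$ and a number $p_k$, as follows. The constant $C_1$ is chosen in the proof below.

(i) If $k\ge k_0$ is not a cusp time, $E_k$ is the union of the cells of level $k+\ell$ that meet $\{N_k^\varepsilon>0\}$, and $p_k=(1+C_1\varepsilon)V$.

(ii) If $k=\alpha_i$, $E_k$ is the union of the cells of level $k$ that meet $\{\langle\mathbf u_i\cdot\mathbf b\rangle\le3d\delta\}$, and $p_k=16d\delta$.

(iii) Otherwise $E_k=\varnothing$ and $p_k=0$.

By (3.1), a point outside $E_1\cup\dots\cup E_k$ belongs to $Z_k$.

**Lemma.** *For each $k$ of type (i) or (ii) there is $\sigma<k$ such that*

(a) *$\operatorname{vol}(E_k\cap D)\le p_k\operatorname{vol}D$ for every cell $D$ of level $\sigma$;*

(b) *at most $3\ell+2$ integers $j$ with $\sigma-\ell<j<k$ are of type (i) or (ii).*

*Proof.* Let $k=\alpha_i$, and take $\sigma=k-\ell-1$. Then (b) is clear. On $E_k$ we have $\langle\mathbf u_i\cdot\mathbf b\rangle\le4d\delta$. The minimality of $\alpha_i$ gives $X_{k-1}(w_i)>\delta$, so $X_\sigma(w_i)>\delta\varepsilon^{-3}>2$. Thus $\mathbf u_i\cdot\mathbf b$ varies by more than $1$ along some side of $D$. Integrating first along that side gives (a).

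Now let $k$ be of type (i). Only finitely many nonzero $w$ satisfy $X_k(w)\le P$ and $Y_k(w)\le P$, and by the choice of $k_0$ all of them have $\mathbf u\neq0$. So there is a largest $\sigma\le k-\ell$ for which the hypothesis of Lemma 2.2 holds. That lemma and (2.2) give (a), provided $C_1$ is large enough in terms of the weights.

If $\sigma=k-\ell$, then (b) is clear. Otherwise some nonzero $w$ has $X_{\sigma+1}(w)\le P$ and $Y_k(w)\le P$. Since $Pe^{-\rho\ell}\le\delta$, (2.3) shows that $I_w$ contains every integer of $[\sigma+1+\ell,\,k-\ell]$. By Lemma 3.1 this range contains at most two integers of type (ii), and it contains none of type (i). The rest of $(\sigma-\ell,k)$ contains at most $3\ell$ integers. ∎

**3.3.** Put
$$
\beta=4V(3\ell+2)+\varepsilon,\qquad x_k=\frac{p_k}{1-\beta},\qquad \pi_k=\prod_{j=1}^k(1-x_j).
$$
Then $\beta=O(\varepsilon\log\frac1\varepsilon)$ and $x_k\le4V$. Summing over the three types gives
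$$
-\log\pi_k\le Vn_{K_\varepsilon}(k)+O\big(k\,\varepsilon^2\log\tfrac1\varepsilon\big).\tag{3.2}
$$
The next statement says that $Z$ has no economical cover.

**Proposition.** *For each $j\in\mathbb N$ let $W_j\subset\mathbb T^m$ be a union of cells of level $j$, and suppose that*
$$
\sum_j\frac{\operatorname{vol}(W_j\cap Z_{j-1})}{\pi_{j-1}}\le\frac\varepsilon2.\tag{3.3}
$$
*Then $Z$ is not contained in the union of the interiors of the $W_j$.*

*Proof.* Let $c_j$ be twice the $j$th term of (3.3). Put $S_k=\mathbb T^m\smallsetminus\bigcup_{j\le k}(E_j\cup W_j)$, with $S_k=\mathbb T^m$ for $k\le0$. Then $S_k\subset Z_k$. We prove by induction that
$$
\operatorname{vol}S_k\ge(1-x_k-c_k)\operatorname{vol}S_{k-1}.\tag{3.4}
$$

The earlier instances of (3.4) give $\operatorname{vol}S_{k-1}\ge(1-2\varepsilon)\pi_{k-1}\ge\pi_{k-1}/2$. Hence $\operatorname{vol}(W_k\cap S_{k-1})\le c_k\operatorname{vol}S_{k-1}$.

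If $E_k\ne\varnothing$, take $\sigma$ from Lemma 3.2. The set $S_{\sigma-\ell}$ is a union of cells of level $\sigma$, so part (a) gives
$$
\operatorname{vol}(E_k\cap S_{k-1})\le\operatorname{vol}(E_k\cap S_{\sigma-\ell})\le p_k\operatorname{vol}S_{\sigma-\ell}.
$$
Part (b) and the induction hypothesis give $\operatorname{vol}S_{k-1}\ge(1-\beta)\operatorname{vol}S_{\sigma-\ell}$. Therefore $\operatorname{vol}(E_k\cap S_{k-1})\le x_k\operatorname{vol}S_{k-1}$, and (3.4) follows.

In particular every $S_k$ is nonempty. If the interiors of the $W_j$ covered $Z$, compactness would give $Z_k\subset\bigcup_{j\le k}W_j$ for some $k$. This contradicts $\varnothing\ne S_k\subset Z_k$. ∎

## §4. Covering estimates

**4.1.** Now let $k_0$ be arbitrary. Let $T_k$ be the union of the cells of level $k$ that meet $Z_{k-1}$. These sets decrease with $k$, and $Z\subset Z_{k-1}\subset T_k$.

For $h=2^{-N}$, let $\mathcal U_h$ be the partition of $\mathbb T^m$ into dyadic cubes of side $h$. Let $k_1$ be the first level at which the first side of a cell is at most $h$, and let $k_2$ be the first level at which all its sides are. Then
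$$
e^{k_1}\asymp h^{-1/r_1},\qquad e^{k_2}\asymp h^{-1/r_m}.\tag{4.1}
$$

**Proposition.** *Let $K\subset\Omega$ be compact and let $\gamma>0$. For all sufficiently small $\varepsilon$ and all $k_0$ there is a constant $C'$, independent of $k$ and $h$, such that*

(a) *for all $k$,*
$$\operatorname{vol}T_k\le C'\exp\big(-Vn_K(k)+\gamma Vk\big);$$

(b) *for all $h$ and all $k\ge k_1$,*
$$\sum_{U\in\mathcal U_h}\operatorname{vol}(T_k\cap U)^2\le C'h^m\exp\big(-2Vn_K(k)+Vn_K(k_1)+\gamma Vk\big).$$

The proof occupies §§4.2–4.4. It is enough to prove both parts with $O(\gamma)$ in place of $\gamma$.

**4.2.** Call $i$ a *$K$-time* if $g_i\Lambda\in K$. Choose $\kappa\in(0,1)$ so that all nonzero vectors of the lattices in $K$, and of their duals, have norm at least $\kappa$. Put $P=1/\gamma$ (we may assume $\gamma<1$), and choose $t_0\in\mathbb N$ with $Pe^{-\rho t_0}<\kappa$. In the rest of this section, constants in $\ll$ may depend on $K$, $t_0$ and the weights. All holes are taken with the constant $\varepsilon'=(1-\varepsilon)\varepsilon$, and we write $N_j=N_j^{\varepsilon'}$.

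Suppose that $j-t_0$ is a $K$-time. By (2.3), Lemma 2.2 applies with $k=j$ and $\sigma=j-2t_0$. So for every cell $D$ of level at most $j-2t_0$,
$$
\int_DN_j\ge(1-O(\gamma))V\operatorname{vol}D.\tag{4.2}
$$
Also $g_j\Lambda\in g_{t_0}K$. So for every box $Q\subset\mathbb R^m$ with sides $a_1,\dots,a_m$,
$$
\#\{(\mathbf x,\mathbf y)\in\Lambda\text{ of generation }j\mid\mathbf x\in Q\}\ll\prod_i(1+a_ie^{r_ij}).\tag{4.3}
$$

Let $j<j'$, and suppose that $j'-t_0$ is also a $K$-time. By (4.3), $D$ meets $\ll e^j\operatorname{vol}D$ holes of generation $j$. Each of them meets $\ll1+\varepsilon e^{j'-j}$ holes of generation $j'$, and each of these has volume $\ll Ve^{-j'}$. Hence
$$
\int_DN_jN_{j'}\ll V\big(e^{-(j'-j)}+\varepsilon\big)\operatorname{vol}D.\tag{4.4}
$$

Choose $t_1\in\mathbb N$ so that the first term on the right, with its implied constant, sums to at most $\gamma V\operatorname{vol}D$ over $j'>j+t_1$. Then choose $t_2\in\mathbb N$ with $2e^{-\rho(t_2-t_1-1)}<\kappa$. Put $L_1=\lfloor\frac12\log\frac1\varepsilon\rfloor$.

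**Lemma.** *Let $\varepsilon$ be small, and suppose that $[j+t_2,\,j+L_1]$ contains a $K$-time $i$. Then the holes of generations $j,\dots,j+t_1$ are pairwise disjoint.*

*Proof.* Suppose that the holes of $\lambda\ne\lambda'$ meet. Then the first $m$ coordinates of $g_i(\lambda-\lambda')$ are at most $2\varepsilon^{\rho/2}$ in absolute value. The last $n$ are at most $2e^{-\rho(t_2-t_1-1)}$. So this nonzero vector has norm less than $\kappa$, which is impossible. ∎

**4.3.** *Proof of part (a).* Put $L=\lceil\log^2(1/\varepsilon)\rceil$, and divide time into blocks $[\sigma,\sigma+L)$ with $\sigma\in L\mathbb Z$. Call a time $j\ge k_0$ of such a block *usable* if

- $j-t_0$ is a $K$-time,
- $[j+t_2,\,j+L_1]$ contains a $K$-time, and
- $\sigma+2t_0\le j\le\sigma+L-\ell$.

Among any $L_1$ consecutive integers, at most $t_0+t_2$ of the $K$-times $i$ are such that $j=i+t_0$ fails the second condition. Indeed, the last $K$-time among them serves every $i$ that precedes it by at least $t_0+t_2$. The third condition excludes at most $2t_0+\ell$ times in each block.

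Both $(t_0+t_2)/L_1$ and $(2t_0+\ell)/L$ tend to $0$ with $\varepsilon$. So for small $\varepsilon$ the number of usable times in an interval $(k',k]$ is at least
$$
n_K(k)-n_K(k')-\gamma(k-k')-C'',\tag{4.5}
$$
where $C''$ does not depend on $k$ or $k'$.

Fix a block, and let $u$ be the number of its usable times. Let $G$ be the union of the holes whose generations are these times, and let $M=\sum N_j$, the sum being over these times. We have $1_G\ge M-\binom M2$.

Let $D$ be a cell of level $\sigma$. By Lemma 4.2, pairs of holes whose generations differ by at most $t_1$ contribute nothing to $\binom M2$. The other pairs are controlled by (4.4), and $\varepsilon L\to0$. Together with (4.2) this gives
$$
\operatorname{vol}(G\cap D)\ge(1-O(\gamma))Vu\operatorname{vol}D.\tag{4.6}
$$

By (2.2), $T_{\sigma+L}$ is disjoint from $G$. Therefore
$$\operatorname{vol}T_{\sigma+L}\le\exp\big(-(1-O(\gamma))Vu\big)\operatorname{vol}T_\sigma.$$
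Multiplying over the blocks and using (4.5) proves (a). ∎

**4.4.** *Proof of part (b).* Choose $U\in\mathcal U_h$ uniformly at random, and then choose $\mathbf b,\mathbf b'\in U$ uniformly and independently. Let $\nu$ be the law of the pair. The sum in (b) equals $h^m\nu(T_k\times T_k)$.

Condition $\nu$ on $D\times D'$, where $D$ and $D'$ are cells of level $\sigma$ and $\nu(D\times D')>0$. The result is a product measure over the $m$ coordinate directions. In a direction where the cells have side greater than $h$, the two sides coincide and each point is uniformly distributed on that side. In any other direction the two coordinates are independent and uniform. So $\mathbf b$ is uniform on $D$ and $\mathbf b'$ is uniform on $D'$.

By (4.6), each of the events $\mathbf b\in G$ and $\mathbf b'\in G$ has conditional probability at least $(1-O(\gamma))Vu$. For blocks with $\sigma<k_1$ we use only the first event.

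If $\sigma\ge k_1$, then $b_1'$ is uniform on the first side of $D'$ and independent of the other $2m-1$ coordinates. Let $a$ be the length of that side. By (4.3), a segment of length $a$ in the first direction meets $\ll ae^{r_1j}$ holes of a usable generation $j$. Each of them meets the segment in length at most $2\varepsilon^{r_1}e^{-r_1j}$. Thus, given $\mathbf b$, the probability that $\mathbf b'\in G$ is $\ll L\varepsilon^{r_1}$, which is less than $\gamma$ for small $\varepsilon$. The union of the two events therefore has conditional probability at least $2(1-O(\gamma))Vu$.

Multiply over the blocks as before. Usable times before $k_1$ are counted once and those after $k_1$ twice, up to an error of one block. Now (4.5) gives (b). ∎

## §5. Diophantine approximation and dimension

**5.1.** *Proof of Theorem 1.6, and hence of Theorem 1.5.* We use the standard facts that Hausdorff dimension is at most lower box dimension, and that packing dimension is the countable stabilization of upper box dimension [F].

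For the upper bounds, note that $Z$ meets $O(e^k\operatorname{vol}T_k)$ cells of level $k$. By Proposition 4.1(a),
$$
\dim_H^rZ\le1-V\limsup_k\frac{n_K(k)}k+\gamma V,\qquad \dim_P^rZ\le1-V\liminf_k\frac{n_K(k)}k+\gamma V.
$$
Choose $K$ to come within $\gamma$ of both suprema in (1.3). Apply these bounds to the sets on the right of (2.1), with $\varepsilon'=(1-\gamma)\varepsilon$. Since $\gamma$ is arbitrary, the upper bounds follow.

For the lower bounds, take $Z$ as in §3. A set of $|\cdot|_r$-diameter at most $e^{-j}$ lies in the interior of a union of $O(1)$ cells of level $j$.

Suppose that $\dim_H^rZ<t<1-\limsup_k(-\log\pi_k)/k$. For arbitrarily large $j_0$ we can then cover $Z$ by a family that has, for each $j\ge j_0$, at most $e^{tj}$ sets of diameter at most $e^{-j}$. This yields sets $W_j$ whose interiors cover $Z$, with $\operatorname{vol}W_j=O(e^{-(1-t)j})$ for $j\ge j_0$ and $W_j=\varnothing$ for $j<j_0$. For large $j_0$ they satisfy (3.3), contradicting Proposition 3.3.

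Suppose next that $\dim^r_PZ<t<1-\liminf_k(-\log\pi_k)/k$. Write $Z=\bigcup_iZ^{(i)}$, where each $Z^{(i)}$ has upper box dimension less than $t$. For all large $j$, the set $Z^{(i)}$ lies in the interior of a union of cells of level $j$ with volume $O(e^{-(1-t)j})$. Choose distinct levels $j=j(i)$ along a sequence realizing the lower limit, so large that the corresponding terms of (3.3) are at most $2^{-i-1}\varepsilon$. This again contradicts Proposition 3.3.

The lower bounds now follow from (3.2) and (2.1). ∎

**5.2.** *Proof of Theorem 1.7.* A cell of level $k$ is a union of dyadic cubes of side $h\asymp e^{-r_1k}$. So $Z$ is covered by $h^{-m}\operatorname{vol}T_k$ such cubes. Arguing as in §5.1, we obtain
$$
\dim_H\mathrm{Bad}_A(\varepsilon)\le m-\frac{\overline\eta(A)}{r_1}V+o(\varepsilon),\qquad \dim_P\mathrm{Bad}_A(\varepsilon)\le m-\frac{\underline\eta(A)}{r_1}V+o(\varepsilon).
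$$

For the lower bounds, take $Z$ as in §3 and suppose that $\dim_HZ<t$. For arbitrarily large $N_0$, the set $Z$ is covered by the interiors of sets $W^{(h)}$, where $h=2^{-N}$, $N\ge N_0$, and $W^{(h)}$ is a union of $O(h^{-t})$ cubes of $\mathcal U_h$. Each $W^{(h)}$ is a union of cells of level $k_2=k_2(h)$. By Proposition 3.3, we reach a contradiction whenever
$$
R_h=\frac{\operatorname{vol}(W^{(h)}\cap Z_{k_2-1})}{\pi_{k_2-1}}
$$
is bounded, uniformly in the cover, by a constant times a positive power of $h$.

The trivial estimate $\operatorname{vol}W^{(h)}=O(h^{m-t})$, together with (3.2) and (4.1), shows that this happens if
$$t<m-\big(\overline\eta(A)V+C\varepsilon^2\log\tfrac1\varepsilon\big)/r_m,$$
with $C$ as in Theorem 1.6. This proves the first assertion.

Now let $\underline\eta(A)=1$. Given $\gamma>0$, choose $K$ with $n_K(k)\ge(1-\gamma)k$ for all large $k$. For small $\varepsilon$, (3.2) gives $\pi_k\ge e^{-(1+\gamma)Vk}$. By the Cauchy–Schwarz inequality and Proposition 4.1(b), for small $h$ and up to factors independent of $h$,
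$$
R_h^2\ \lesssim\ h^{-t}\,e^{2(1+\gamma)Vk_2}\sum_{U\in\mathcal U_h}\operatorname{vol}(T_{k_2}\cap U)^2\ \lesssim\ h^{m-t}e^{Vk_1+5\gamma Vk_2}\ \lesssim\ h^{\,m-t-V/r_1-5\gamma V/r_m}.
$$
Hence $\dim_HZ\ge m-V/r_1-5\gamma V/r_m$. Since $\gamma$ is arbitrary and $\dim_H\le\dim_P$, the second assertion follows. ∎

**5.3. Remark.** The construction also recovers the full dimension statement of [BKLR, KKL] for matrices that are singular on average, for every $\varepsilon<\varepsilon_0$.

Let $\overline\eta(A)=0$. Then the times of type (i) have density zero. Divide $\mathbb N$ into intervals of length $t$. Apart from a family of density zero, each of them contains a time $k$ at which $(g_k\Lambda)^*$ has a nonzero vector of norm at most $\delta e^{-t}$. Such an interval lies in some $I_w$, so it contains at most two times of type (ii). Since $t$ is arbitrary, $\log\pi_k=o(k)$. The arguments of §§5.1 and 5.2 then give $\dim_H\mathrm{Bad}_A(\varepsilon)=m$.

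## §6. Concluding remarks and open questions

All three theorems remain true with $\mathrm{Bad}_A(\varepsilon)$ replaced by its intersection with any nonempty open set. Indeed, $\mathrm{Bad}_A(\varepsilon)$ is invariant under translation by $A\mathbb Z^n+\mathbb Z^m$. Either this group is dense, or we are in the situation of Example 1.3, where the set has full measure.

For unequal weights and matrices with escape of mass, Theorem 1.7 leaves a gap between $1/r_1$ and $1/r_m$. We have not determined the Euclidean coefficient in this case, nor shown that it exists. At depths in the cusp comparable to a power of $\varepsilon$, the holes can merge along the fastest direction, and the argument of §4.4 no longer applies.

Our results are of first order in $\varepsilon$. The error in the lower bound of Theorem 1.6 is uniform in $A$. The error in the upper bound depends on the compact set needed to approximate (1.3). It would be interesting to find the second term when $A$ is badly approximable or generic, and to know whether $\varepsilon\mapsto\dim_H\mathrm{Bad}_A(\varepsilon)$ is continuous near $0$ for every $A$.
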